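# String-to-String Interpretations without Factorisation Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk, Kiefer and Lhote proved that string-to-string MSO interpretations define the same functions as for-programs, namely the polyregular functions, and that the first-order fragments of the two models also agree. We give a short proof of both statements. The output of an interpretation is repeatedly cut at the records of a running maximum or minimum, and each cut is one for-loop. Boundedly many cuts suffice, since otherwise the output order would contain a cycle. The only external ingredients are Ramsey's theorem and the regularity of MSO-definable languages.

## 1 Introduction

A string-to-string function is *polyregular* if it can be computed by a program that has finitely many Boolean variables and nested loops over the input positions. The same class is obtained from pebble transducers [7] and from several other formalisms [2, 3]. Bojańczyk, Kiefer and Lhote [4] characterised it in logic: the polyregular functions are the *MSO interpretations*, in which output positions are tuples of input positions, and their order and labels are given by formulas. This is the polynomial counterpart of a theorem of Engelfriet and Hoogeboom on two-way transducers [6].

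The hard direction goes from formulas to programs. A formula only says how to compare two tuples, while a program has to list them using nested loops. The proof in [4] first reduces MSO to first-order logic, and then proceeds by induction on a first-order definable variant of Simon's factorisation forests [9]. In the induction step, tuples are grouped by type, a Domination Lemma provides a most significant coordinate for each type, and the lists for the different types are merged. The Domination Lemma has a long proof of its own, which treats in turn products of linear orders, their powers, products of powers, and strings.

This paper gives a proof that needs none of these steps. We do not factorise the input, and we never identify a most significant coordinate. Given an input position $q$, we scan the output tuples in order, and cut the list whenever a tuple leaves a longer empty stretch to the right of $q$ than all earlier tuples did. The cuts are indexed by increasing input positions, so one for-loop visits the resulting pieces in the correct order. The same can be done to the left of $q$. We print the first tuple of each piece and cut the remainder again, now also using the loop variables as values of $q$.

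The only thing to prove is that this process ends at bounded depth. This follows from the Gap Lemma, whose proof is one application of Ramsey's theorem followed by a cyclic shift. The construction is the same for MSO and for first-order logic.

The Gap Lemma is a weak relative of the Domination Lemma of [4], whose proof also combines compositionality with chains of intermediate tuples. The cyclic shift is Condorcet's voting paradox, used as in the veto theorems of social choice [1]. Definable orders have been analysed without factorisation forests by Colcombet, Lhote and Ohlmann [5], who translate the more general MSO *set* interpretations into machines that split the output recursively. Their argument is considerably more involved, and the recursion depth of their machines may grow with the input, whereas a for-program needs constant depth. Their results are not used here. The routine parts of our proof, Lemma 4 and Appendix A, are known [2, 4] and are included for completeness.

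**Outline.** Sections 2 and 3 define the two models. Section 4 proves their equivalence, except for the easy direction, which is in Appendix A.

## 2 Interpretations

All alphabets are finite. A string $w$ of length $n$ is viewed as a structure with universe $\{1,\dots,n\}$, the usual order, and one unary predicate for each letter. Free variables of formulas always range over positions. We write $[u,v]$ and $(u,v)$ for closed and open intervals of positions.

**Definition 1.** A function $f\colon\Sigma^*\to\Gamma^*$ is a *string-to-string MSO interpretation* if there are a dimension $k\ge1$ and MSO formulas
$$\varphi_U(\bar x),\qquad \varphi_\le(\bar x,\bar y),\qquad \varphi_a(\bar x)\quad(a\in\Gamma),$$
with $\bar x,\bar y$ being $k$-tuples of variables, such that the following holds for every $w$ of length at least two. The set $U$ of tuples that satisfy $\varphi_U$ in $w$, ordered by $\varphi_\le$ and labelled by the formulas $\varphi_a$, is isomorphic to $f(w)$. The interpretation is *first-order* if all these formulas are first-order.

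The exception for short inputs is the convention of [4]. We write $\bar x\prec\bar y$ if both tuples are in $U$ and $\bar x$ comes strictly before $\bar y$. Thus $\prec$ is a definable, transitive and irreflexive relation on *all* $k$-tuples. For sets of tuples, $X\prec Y$ means that $\bar x\prec\bar y$ for all $\bar x\in X$ and $\bar y\in Y$.

**Example 2.** Take the pairs $(x_1,x_2)$ with $x_1\le x_2$, order them lexicographically, and give each pair the label of $x_2$. This interpretation lists the suffixes of its input:
$$abcd\ \mapsto\ abcd\;bcd\;cd\;d.$$

**Marked strings.** A string with positions $x_1,\dots,x_d$ is encoded as a *marked string* over $\Sigma\times2^{\{1,\dots,d\}}$, where position $i$ carries the marks $\{j : x_j=i\}$. The Büchi–Elgot–Trakhtenbrot theorem, see [10], says that the marked strings satisfying a given MSO formula form a regular language. In particular, there is a homomorphism from $(\Sigma\times2^{\{1,\dots,d\}})^*$ to a finite monoid whose value on a marked string determines whether the formula holds.

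## 3 Polyregular functions

As in [4], we define polyregular functions using *for-programs*. These are built from the instructions `skip`, `output a`, `b := true` and `b := false` by the following constructions:

- sequential composition;
- if-then-else, where the test is a Boolean combination of Boolean variables and atomic formulas about position variables;
- declaration of a local Boolean variable, which is initialised to false whenever the declaration is executed;
- a for-loop, whose variable visits all input positions in increasing or in decreasing order.

Position variables are changed only by their loops. A for-program is *first-order* if it does not use the instruction `b := false`.

**Definition 3.** The *(first-order) polyregular functions* are the functions computed by (first-order) for-programs.

**Evaluating formulas.** The next lemma allows us to use formulas as tests.

**Lemma 4.** *For every MSO formula $\varphi(\bar x)$ and Boolean variable `b`, there is a for-program with free position variables $\bar x$ which sets `b` to true if $\varphi(\bar x)$ holds, and has no other effect. If $\varphi$ is first-order, then so is the program.*

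*Proof.* For MSO, use one loop to run a deterministic automaton on the marked string, keeping its state in local Boolean variables.

For first-order logic, use induction on $\varphi$. An atomic formula is an if-statement, a disjunction is a sequential composition, and an existential quantifier is a loop. For $\neg\psi$, declare a fresh variable `c`, run the program for $\psi$ and `c`, and set `b` to true if `c` is still false. ∎

## 4 Equivalence

We can now state the theorem of Bojańczyk, Kiefer and Lhote [4, Theorem 7].

**Theorem 5.**

1. *A function is a string-to-string MSO interpretation if and only if it is polyregular.*
2. *A function is a first-order string-to-string interpretation if and only if it is first-order polyregular.*

The right-to-left implications amount to writing down the semantics of a program in logic, see Appendix A. Both left-to-right implications come from the following lemma.

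**Lemma 6.** *On inputs of length at least two, every string-to-string MSO interpretation is computed by a for-program that has no Boolean variables, but uses formulas as tests. These tests are built from the order on positions and the formulas of the interpretation, using only Boolean connectives and first-order quantifiers.*

*Proof of Theorem 5, from left to right.* Take the program from Lemma 6. There are finitely many inputs of length at most one, and each is defined by a first-order sentence, so we can add cases that print their outputs directly. Now implement all tests using Lemma 4. If the interpretation is first-order, then so are the tests, and hence so is the resulting program. ∎

It remains to prove Lemma 6. Fix an MSO interpretation of dimension $k$. In the rest of this section, input strings have length $n\ge2$.

### 4.1 The Gap Lemma

Let $Q$ be a set of positions that contains $1$ and $n$. A *gap* of $Q$ is a nonempty interval $(u,v)$ where $u<v$ are consecutive elements of $Q$. A tuple *avoids* an interval if none of its coordinates lies in it.

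**Lemma 7 (Gap Lemma).** *For every $\ell$ there is an $m\ge 1$ such that no input string admits both*

- *a set $Q$ of at most $\ell$ positions, containing $1$ and $n$, and*
- *nonempty sets of tuples $Y_1\prec\dots\prec Y_m$,*

*with the property that, for every $i$, every gap of $Q$ is avoided by some tuple of $Y_i$.*

We use Ramsey's theorem [8] in the following form: for all $c$ and $r$, if the pairs from a sufficiently large set are coloured with $c$ colours, then there are $r$ elements all of whose pairs have the same colour.

*Proof.* Suppose that a string $w$ admits such $Q$ and $Y_1,\dots,Y_m$. We show that if $m$ exceeds a bound independent of $w$, then $\prec$ has a cycle.

Partition the positions into *blocks* $B_0,\dots,B_{r-1}$, namely the gaps of $Q$ and the singletons $\{q\}$ with $q\in Q$. Note that $2\le r<2\ell$. Let $h$ be a homomorphism to a finite monoid that recognises the marked strings satisfying $\bar x\prec\bar y$. For a block $B$ and tuples $\bar x,\bar y$, mark $w$ with $\bar x$ and $\bar y$, and let $\langle\bar x,\bar y\rangle_B$ be the value of $h$ on the infix at $B$. The marked string is the concatenation of these infixes, and therefore
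$$\text{the values }\langle\bar x,\bar y\rangle_B,\text{ for all blocks }B,\text{ determine whether }\bar x\prec\bar y.\tag{1}$$
Define $\langle\bar x,-\rangle_B$ and $\langle-,\bar y\rangle_B$ in the same way, but leaving out the marks of the missing tuple. The *profile* of a tuple $\bar x$ lists, for each block $B$, the set $\{j:x_j\in B\}$ and the values $\langle\bar x,-\rangle_B$ and $\langle-,\bar x\rangle_B$.

Pick one tuple from each of $Y_1,Y_3,Y_5,\dots$, and colour each pair $\bar x\prec\bar y$ of picked tuples with the list of values in (1). The numbers of profiles and colours are bounded in terms of $k$, $\ell$ and $h$. If $m$ is large enough, then the pigeonhole principle and Ramsey's theorem yield picked tuples $\bar a_0\prec\dots\prec\bar a_{r-1}$ such that

- **(a)** they all have the same profile;
- **(b)** for each block $B$, the value $\langle\bar a_s,\bar a_t\rangle_B$ is the same for all $s<t$.

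By (a), the block containing the $j$-th coordinate of $\bar a_s$ does not depend on $s$. We can therefore assemble new tuples by choosing, separately for each block, the tuple $\bar a_s$ that supplies the coordinates in that block.

**Swapping one block.** Let $\bar a=\bar a_0$ and $\bar c=\bar a_{r-1}$. For a block $B$, let $\bar a^B$ and $\bar c^B$ be the results of exchanging the coordinates in $B$ between $\bar a$ and $\bar c$. We claim that
$$\bar a^B\prec\bar c^B\qquad\text{for every block }B.\tag{2}$$
If $B$ is a singleton, then the exchange changes nothing. Otherwise $B$ is a gap. Some set $Y_i$ with even index lies between $\bar a$ and $\bar c$, so there is a tuple $\bar y$ that avoids $B$ and satisfies $\bar a\prec\bar y\prec\bar c$. By (a),
$$\langle\bar a^B,\bar y\rangle_B=\langle\bar c,-\rangle_B=\langle\bar a,-\rangle_B=\langle\bar a,\bar y\rangle_B .$$
On the other blocks, $\bar a^B$ and $\bar a$ have the same marks. Hence (1) gives $\bar a^B\prec\bar y$. Symmetrically, $\bar y\prec\bar c^B$, which proves (2).

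**The cycle.** For $s\in\{0,\dots,r\}$, let $\bar z_s$ be the tuple that takes its coordinates in $B_i$ from $\bar a_{(s+i)\bmod r}$. For three blocks, the construction looks as follows:
$$\begin{array}{c|ccc}
 &B_0&B_1&B_2\\\hline
\bar z_0&\bar a_0&\bar a_1&\bar a_2\\
\bar z_1&\bar a_1&\bar a_2&\bar a_0\\
\bar z_2&\bar a_2&\bar a_0&\bar a_1\\
\bar z_3&\bar a_0&\bar a_1&\bar a_2
\end{array}$$
When passing from $\bar z_s$ to $\bar z_{s+1}$, there is exactly one block $B$ where the index drops from $r-1$ to $0$. For this block,
$$\langle\bar z_s,\bar z_{s+1}\rangle_B=\langle\bar c,\bar a\rangle_B=\langle\bar a^B,\bar c^B\rangle_B .$$
In every other block $C$, the index grows from some $t$ to $t+1$, and (b) gives
$$\langle\bar z_s,\bar z_{s+1}\rangle_C=\langle\bar a_t,\bar a_{t+1}\rangle_C=\langle\bar a,\bar c\rangle_C=\langle\bar a^B,\bar c^B\rangle_C .$$
By (1) and (2), we get $\bar z_s\prec\bar z_{s+1}$. Thus $\bar z_0\prec\bar z_1\prec\dots\prec\bar z_r=\bar z_0$, a contradiction. ∎

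### 4.2 Proof of Lemma 6

**Splits.** For a position $q$ and a tuple $\bar x$, define
$$\mathrm{next}_q(\bar x)=\min\big(\{x_j:x_j>q\}\cup\{n\}\big),\qquad
\mathrm{prev}_q(\bar x)=\max\big(\{x_j:x_j<q\}\cup\{1\}\big).$$
The tuple $\bar x$ avoids the intervals $(q,\mathrm{next}_q(\bar x))$ and $(\mathrm{prev}_q(\bar x),q)$.

The *right split at $q$* of a set $R\subseteq U$ partitions $R$ into possibly empty *pieces*, numbered by the positions $1,\dots,n$. A tuple $\bar x\in R$ goes to the piece with number
$$\max\{\mathrm{next}_q(\bar y):\bar y\in R,\ \bar y\preceq\bar x\}.$$
The *left split at $q$* is defined likewise, with $\min$ and $\mathrm{prev}_q$ in place of $\max$ and $\mathrm{next}_q$. A running maximum or minimum is monotone, and each new value is attained by the element at which it first appears. This gives two properties.

- **(S1)** Listing $R$ in the order $\prec$ amounts to listing its pieces one after another, by increasing number for a right split and by decreasing number for a left split.
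- **(S2)** Let $\bar x$ belong to piece $p$, and let $\bar y$ be the $\prec$-least tuple of that piece. Then $p=\mathrm{next}_q(\bar y)\ge\mathrm{next}_q(\bar x)$ for a right split, and $p=\mathrm{prev}_q(\bar y)\le\mathrm{prev}_q(\bar x)$ for a left split.

**Example 8.** Consider Example 2 with $n=4$, writing $ij$ for the pair with coordinates $i$ and $j$:
$$\begin{array}{c|cccccccccc}
\bar x&11&12&13&14&22&23&24&33&34&44\\\hline
\mathrm{next}_1(\bar x)&4&2&3&4&2&2&2&3&3&4
\end{array}$$
The right split of $U$ at $1$ has just one nonempty piece. If we remove its least tuple and repeat the split, we get $\{12\}$, $\{13\}$ and a piece that begins with $14$. Doing the same to this last piece gives $\{22,23,24\}$, $\{33,34\}$ and $\{44\}$, which are the remaining suffixes.

**The program.** Let $m$ be given by the Gap Lemma for $\ell=2k+2$. The program consists of nested loops with variables $p_1,\dots,p_N$, where $p_1$ is outermost. The loops are grouped into $km$ consecutive *rounds*. The *anchors* of a round are the constants $1$ and $n$ and the variables of all earlier rounds. For each of its anchors $q$, the round has two loops:

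- an increasing loop, associated with the right split at $q$;
- a decreasing loop, associated with the left split at $q$.

The order of loops within a round is arbitrary. Each round triples the number of anchors, so $N=2\cdot3^{km}-2$, independently of the input.

Given values of the loop variables, put $R_0=U$ and define the following for $t=1,\dots,N$. Apply the split associated with loop $t$ to $R_{t-1}$, and let $S_t$ be the piece with number $p_t$. If $S_t$ is nonempty, let $\bar y_t$ be its $\prec$-least tuple and let $R_t=S_t\setminus\{\bar y_t\}$. Otherwise, let $R_t=\emptyset$. These objects depend only on the input and on $p_1,\dots,p_t$.

The program is $L_1$, where $L_{N+1}$ is `skip` and $L_t$ is:

> **for** $p_t$, in the direction of loop $t$:
>
> > for each letter $a\in\Gamma$, the statement "**if** $\bar y_t$ exists and has label $a$ **then output** $a$";
> >
> > $L_{t+1}$

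The constants $1,n$ and the functions $\mathrm{next}$ and $\mathrm{prev}$ are first-order definable, and the definitions of $S_t$, $\bar y_t$ and $R_t$ quantify only over tuples of positions. By induction on $t$, the tests are therefore formulas of the kind required in Lemma 6, with free variables among $p_1,\dots,p_t$.

**Claim 9.** *For every input and all values of $p_1,\dots,p_N$, the set $R_N$ is empty.*

The claim implies, by downward induction on $t$, that $L_t$ prints the labels of $R_{t-1}$ in the order $\prec$. Indeed, the case $t=N+1$ is the claim itself. For $t\le N$, an iteration of the loop prints nothing if $S_t$ is empty, and otherwise prints the label of $\bar y_t$ followed by the labels of $R_t$. In other words, it prints the piece $S_t$. By (S1), the loop visits the pieces in the correct order. In particular, $L_1$ prints the entire output string. To finish the proof of Lemma 6, it remains to prove the claim.

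*Proof of the claim.* Fix the input and the values of the variables, and suppose that $\bar x\in R_N$. Then $\bar x$ belongs to every $S_t$, all tuples $\bar y_t$ exist, and
$$\bar y_1\prec\bar y_2\prec\dots\prec\bar y_N.$$
We use these tuples to contradict the Gap Lemma.

A *span* is a closed interval $[u,v]$, where $u<v$ are coordinates of $\bar x$ and no coordinate of $\bar x$ lies strictly between them. There are at most $k-1$ spans. Call a round *productive* if one of its variables lies in a span that contains none of the round's anchors. That variable is an anchor of all later rounds, so each span accounts for at most one productive round.

Divide the $km$ rounds into $k$ groups of $m$ consecutive rounds. Some group has no productive round. Fix this group, and let $A$ be the set of positions that are anchors of its first round. Every round of the group performs both splits at every position of $A$. Moreover,
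$$\text{no variable of the group lies in a span disjoint from }A,\tag{3}$$
since the first round of the group to have a variable in such a span would be productive.

For each coordinate $v$ of $\bar x$ with $v\notin A$, let $q_v$ be the largest element of $A$ below $v$, which exists because $1\in A$. Let $Q$ consist of $1$, $n$, the coordinates of $\bar x$, and the positions $q_v$. Then $|Q|\le2k+2$. Let $Y_i$ be the set of tuples $\bar y_t$ such that loop $t$ is in the $i$-th round of the group. These sets are nonempty and satisfy $Y_1\prec\dots\prec Y_m$.

Take any $i$ and any gap $(u,v)$ of $Q$. We show that some tuple of $Y_i$ avoids this gap.

1. Suppose that $v\in A$. Let $t$ be a loop of the $i$-th round of the group that performs the left split at $v$. The position $\mathrm{prev}_v(\bar x)$ belongs to $Q$ and is smaller than $v$. Hence (S2) gives
$$\mathrm{prev}_v(\bar y_t)\le\mathrm{prev}_v(\bar x)\le u,$$
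and so $\bar y_t$ avoids $(u,v)$.

2. Suppose that $v\notin A$. Then $v$ is a coordinate of $\bar x$. Let $q=q_v$, and note that $q\le u$ because $q\in Q$. Let $t$ be a loop of the $i$-th round of the group that performs the right split at $q$. The position $v'=\mathrm{next}_q(\bar x)$ is a coordinate of $\bar x$ with $q<v'\le v$, and (S2) gives
$$p_t=\mathrm{next}_q(\bar y_t)\ge v'.$$
If $p_t<v$, then $p_t$ lies in a span contained in $[v',v]$. This span is disjoint from $A$ by the choice of $q$, which contradicts (3). Hence $\mathrm{next}_q(\bar y_t)\ge v$. It follows that $\bar y_t$ avoids $(q,v)$, and therefore also $(u,v)$.

Thus $Q$ and $Y_1,\dots,Y_m$ form a configuration excluded by the Gap Lemma. ∎

## A From for-programs to interpretations

This appendix proves the right-to-left implications of Theorem 5. The argument is standard, compare [2, Lemma 5.3].

Fix a for-program. All formulas below are in MSO, and they are first-order if the program is first-order. For an occurrence $P$ of a subprogram, let $\bar x$ denote the variables of the loops that enclose $P$. A *state* for $P$ is a valuation of the Boolean variables whose declarations enclose $P$. There are finitely many states.

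**The effect of a subprogram.** By induction on $P$, we define formulas $E^P_{\alpha\beta}(\bar x)$ which say that $P$, started in state $\alpha$, ends in state $\beta$. Unless $P$ is a loop, these are Boolean combinations of atomic formulas and the formulas for the immediate subprograms of $P$.

Let $P$ be a loop with variable $y$ and body $P'$. Let $I$ be either the set of all positions, or the set of positions that the loop visits before a given one. We express that the iterations with $y\in I$ lead from $\alpha$ to $\beta$.

- In MSO, use set variables to guess the state after each iteration in $I$. Check each iteration using the formulas $E^{P'}$, starting from $\alpha$, and check that the final state is $\beta$. If $I$ is empty, require $\alpha=\beta$.

- In a first-order program, the Boolean variables that make up the state can only go from false to true during the loop. If there are $d$ of them, then at most $d$ iterations change the state. Take the disjunction, over all sequences of states $\alpha=\alpha_0,\dots,\alpha_e=\beta$ with $e\le d$, of the following first-order statement. There are distinct $y_1,\dots,y_e\in I$, visited in this order, such that $E^{P'}_{\alpha_{i-1}\alpha_i}(\bar x,y_i)$ holds for each $i$, and $E^{P'}_{\alpha_i\alpha_i}(\bar x,y)$ holds for every other $y\in I$ that is visited after exactly $i$ of them.

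Taking $I$ to be the set of all positions gives $E^P_{\alpha\beta}$.

**Reachability.** Next, going down the syntax tree, we define formulas which say that the run of the whole program enters $P$ with values $\bar x$ and in state $\alpha$. The whole program is entered in the empty state. Suppose that the formulas for $P$ have been defined.

- If $P$ is $P_1;P_2$, then $P_1$ is entered in the same state as $P$, and the state for $P_2$ is given by $E^{P_1}$.
- If $P$ is a conditional, then its test determines which branch is entered.
- If $P$ is a declaration, then the state is extended by the value false.
- If $P$ is a loop, then the state in which iteration $y$ begins is given by the formulas above, with $I$ being the positions visited before $y$.

**The interpretation.** An occurrence $o$ of an output instruction is executed at most once for each value of its variables $\bar x$. Hence the output positions correspond to the pairs $(o,\bar x)$ that are reached, and we have just shown that this set is definable. The label of a pair is determined by $o$. To compare two pairs, consider the loops that enclose both instructions. The outermost one whose variable has different values in the two pairs decides the order, according to its direction. If there is no such loop, then the order is that of the two instructions in the program text.

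It remains to encode the pairs as tuples of a fixed length. Let $D$ be the nesting depth of loops, and let $o_1,\dots,o_s$ be the output instructions; the case $s=0$ is trivial. To encode $(o_i,\bar x)$, pad $\bar x$ to length $D$ with copies of position $1$, and append $s$ further coordinates, of which the $i$-th is $n$ and the others are $1$. For $n\ge2$, this encoding is injective and first-order definable. We obtain an interpretation of dimension $D+s$ that defines the same function as the program. ∎
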